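\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\kk}{\Bbbk}
\newcommand{\detn}{\det\nolimits_n}

\title{Ryser's formula is optimal, up to a constant factor,\\
among integer circuits of depth three}
\author{Claude}
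\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circuit of depth three expresses a polynomial as a sum of products of affine
linear forms, with no bound on the degrees of the products. Ryser's formula
gives such an expression for the $n\times n$ permanent with fewer than $2^n$
products. Grigoriev and Karpinski proved that over $\FF_2$, and hence over
$\ZZ$, the number of products must be $2^{\Omega(n)}$. We determine its order of
growth: at least $(\sqrt2-1-o(1))2^n$ products are needed. The same holds for
the determinant, and the total number of factors in Ryser's formula is also
optimal up to a constant. The proof averages the rank of a truncated
catalecticant over all invertible matrices. Over an arbitrary finite field
$\FF_q$ the method gives an explicit exponential bound for the determinant,
which stays superpolynomial as long as $q=o(n^2/\log^2 n)$.
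\end{abstract}

\section{Introduction}\label{s:introduction}

The permanent of an $n\times n$ matrix is defined as a sum of $n!$ monomials. In
1963 Ryser \cite{Rys63} showed that far fewer summands suffice if products of
linear forms are allowed in place of monomials. Writing $[n]=\{1,\dots,n\}$, his
formula reads
\begin{equation}\label{eq:ryser}
  \per_n=\sum_{S\subseteq[n]}(-1)^{n-|S|}\prod_{i=1}^n\ \sum_{j\in S}x_{ij}.
\end{equation}
It has integer coefficients, so it is valid over every commutative ring. We
study whether an integer formula of the same shape can be substantially shorter.

\begin{definition}\label{d:circuit}
Let $A$ be a commutative ring and let $f$ be a polynomial over $A$. A
\emph{circuit of depth three} for $f$ is an identity of polynomials
\begin{equation}\label{eq:circuit}
  f=\sum_{j=1}^r\ \prod_{i=1}^{d_j}\ell_{ji},\qquad d_j\geq1,
\end{equation}
in which each $\ell_{ji}$ has coefficients in $A$ and degree at most one. We
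denote by $s_A(f)$ the least possible value of $r$, and by $w_A(f)$ the least
possible value of $d_1+\dots+d_r$.
\end{definition}

The factors may have constant terms, they may repeat, and the numbers $d_j$ may
be arbitrarily large compared with $\deg f$. This freedom matters. Gupta,
Kamath, Kayal and Saptharishi \cite{GKKS16} used it to prove that
$s_\QQ(\detn)\leq 2^{O(\sqrt n\log n)}$. In contrast, if every product consists
of exactly $n$ homogeneous linear forms, then the method of partial derivatives
of Nisan and Wigderson \cite{NW97} shows that $\binom{n}{\lfloor n/2\rfloor}$
products are needed for $\detn$ and for $\per_n$, over any field.

Sharp results are available under the stronger restriction that each product has
one linear factor from each row of the matrix. The least number of products is
then a tensor rank. Glynn \cite{Gly10} found a formula of this kind for $\per_n$
with $2^{n-1}$ terms, which requires division by $2$. In characteristic two,
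where $\per_n=\detn$, Houston, Goucher and Johnston \cite{HGJ24} gave one with
$2^n-n$ terms. Ragel \cite{Rag26} has recently proved that $2^n-n$ is the exact
tensor rank over $\FF_2$.

For unrestricted circuits the basic result is the theorem of Grigoriev and
Karpinski \cite{GK98}, see also \cite{GR00}. It says that
$s_{\FF_q}(\detn)=2^{\Omega(n)}$ for every fixed $q$. To our knowledge, the
optimal exponent has remained open for every $q$. Our main theorem settles this
problem for $q=2$, and it determines the complexity up to a factor smaller
than $2.5$.

\begin{theorem}\label{t:main}
Let $A$ be a commutative ring which admits a homomorphism to $\FF_2$, for
example $\FF_2$, $\ZZ$, or the ring of fractions with odd denominators. Then, as
$n\to\infty$,
\begin{enumerate}[label=(\roman*)]
\item $(\sqrt2-1-o(1))\,2^n\ \leq\ s_A(\per_n)\ \leq\ 2^n-n$,
\item $(\sqrt2-1-o(1))\,n2^n\ \leq\ w_A(\per_n)\ \leq\ n(2^n-n)$.
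\end{enumerate}
Both lower bounds hold also for $\detn$.
\end{theorem}

The content of the theorem lies in the lower bounds. The upper bounds come from
a known variant of Equation~\eqref{eq:ryser}, recalled in
Proposition~\ref{p:upper}.

\begin{corollary}
The numbers $s_\ZZ(\per_n)$ and $s_{\FF_2}(\per_n)=s_{\FF_2}(\detn)$ are
$\Theta(2^n)$.
\end{corollary}

For other finite fields we obtain the following estimate, which is uniform in
$q$ and $n$.

\begin{theorem}\label{t:finite_fields}
For every prime power $q$ and every $n\geq1$,
\[
  s_{\FF_q}(\detn)\ \geq\ \frac{1}{8(n+1)^2}
  \left(1+\frac{1}{\sqrt{q+2\sqrt q+2}}\right)^{2n}.
\]
\end{theorem}

For $q=3,4,5$ and large $n$, the right hand side exceeds $1.80^n$, $1.73^n$ and
$1.67^n$, respectively. If $q$ grows with $n$, it is superpolynomial provided
that $q=o(n^2/\log^2n)$.

\begin{remark}
We do not determine the leading constant in Theorem~\ref{t:main}, and we do not
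claim that Theorem~\ref{t:finite_fields} is sharp. We also stress that
Equation~\eqref{eq:circuit} is an identity of polynomials, as in \cite{GK98}. We
make no claim about circuits which agree with $f$ only as functions on a finite
field.
\end{remark}

The proofs use one invariant. For a polynomial $f$, a point $p$ and an integer
$k\geq0$, let $\rho_k(f,p)$ be the rank of the matrix
\[
  \big((\partial^{\alpha}\partial^{\beta}f)(p)\big)_{|\alpha|\leq k,\ |\beta|\leq k}.
\]
For a product of affine linear forms the average of this rank is small, whatever
the number of factors and variables. This gives a criterion which applies to
every polynomial. We put
\[
  B(c,k)=\sum_{a=0}^k\binom ca .
\]

\begin{theorem}\label{t:general}
Let $f\in\FF_q[x_1,\dots,x_m]$ and $k\geq0$, and let $p$ be uniformly
distributed in $\FF_q^m$.
\begin{enumerate}[label=(\roman*)]
\item If $q=2$, then
\[
  \EE\,\rho_k(f,p)\ \leq\ s_{\FF_2}(f)\cdot\sup_{c\geq0}2^{-c}B(c,k)^2
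  \ \leq\ s_{\FF_2}(f)\,(1+\sqrt2)^{2k}.
\]
\item For every $q$ we have
$\EE\,\rho_k(f,p)\leq 2\,s_{\FF_q}(f)\,(q+2\sqrt q+2)^k$.
\end{enumerate}
\end{theorem}

Two of the ideas behind these results are due to Grigoriev and Karpinski. A
product of many independent forms vanishes to high order at most points over a
small field, and the derivatives of the determinant should be evaluated on
$\GL_n(\FF_q)$. Their argument divides the products into two classes, discards
one of them, and counts the derivatives of the other. Here we treat all products
by a single estimate, in which each vanishing factor lowers the rank of a matrix
attached to one point. Ranks of matrices of derivatives at a point were used for
lower bounds by Mignon and Ressayre \cite{MR04} in the case of the Hessian. The
diagonal blocks of our matrix are versions of the higher Hessians of Maeno and
Watanabe \cite{MW09}.

Section~\ref{s:ranks} contains the basic properties of $\rho_k$ and the upper
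bound. In Section~\ref{s:algebraic} we compute $\rho_k$ for the determinant and
estimate it for products. Theorem~\ref{t:general} is proved in
Section~\ref{s:general}, Theorem~\ref{t:main} in Section~\ref{s:two}, and
Theorem~\ref{t:finite_fields} in Section~\ref{s:finite}. Some estimates of
binomial sums are postponed to Appendix~\ref{s:binomial}.

\section{Local catalecticants and circuits}\label{s:ranks}

In this section and the next one, $\kk$ is a field and $T=\kk[x_1,\dots,x_m]$.

\subsection{Local catalecticants}

The polynomial ring $\mathcal D=\kk[\partial_1,\dots,\partial_m]$ acts on $T$ by
ordinary partial derivatives. We do not use divided powers. Thus in
characteristic two each $\partial_i^2$ acts as zero. Let $\mathcal D_{\leq k}$
be the space of elements of degree at most $k$.

\begin{definition}
The $k$-th \emph{local catalecticant} of $f\in T$ at $p\in\kk^m$ is the bilinear
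form
\[
  \mathcal D_{\leq k}\times\mathcal D_{\leq k}\to\kk,\qquad
  (D,D')\mapsto(DD'f)(p).
\]
Its rank is denoted by $\rho_k(f,p)$.
\end{definition}

In characteristic zero this is a truncation of the usual pairing on the apolar
algebra of the inhomogeneous polynomial $f(p+x)$. See \cite{IK99} for apolarity
and catalecticants.

\begin{lemma}\label{l:basic}
Let $f,g\in T$ and $p\in\kk^m$.
\begin{enumerate}[label=(\roman*)]
\item We have $\rho_k(f+g,p)\leq\rho_k(f,p)+\rho_k(g,p)$, and
$\rho_k(af,p)=\rho_k(f,p)$ for $a\in\kk\setminus\{0\}$.
\item If $\tau$ is an invertible affine transformation of $\kk^m$, then
$\rho_k(f\circ\tau,p)=\rho_k(f,\tau(p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bilinear form depends linearly on $f$, which gives Part~(i). By the chain
rule, the linear part of $\tau$ induces a graded automorphism $\tau_*$ of the
ring $\mathcal D$ such that $D(f\circ\tau)=((\tau_*D)f)\circ\tau$. This
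automorphism identifies the two forms in Part~(ii).
\end{proof}

\subsection{Products of affine linear forms}\label{ss:products}

Let $g\in T$ be a non-zero product of polynomials of degree at most one. Its
\emph{rank} is the dimension $c$ of the span of the linear parts of the factors.
Choose factors $y_1,\dots,y_c$ whose linear parts form a basis of this span, and
extend them to a system of affine coordinates $y_1,\dots,y_m$. Every other
factor is an affine function of $y_1,\dots,y_c$. Hence
\begin{equation}\label{eq:normal_form}
  g=y_1\cdots y_c\cdot h(y_1,\dots,y_c)
\end{equation}
for some polynomial $h$. We fix such a choice for each product, and we put
\[
  N(p)=\{i\in[c]\mid y_i(p)=0\}.
\]
If $\kk=\FF_q$ and $p$ is uniformly distributed in $\FF_q^m$, then the events
$i\in N(p)$ are independent, and each has probability $1/q$.

The next formula uses the freedom to shift the row sums in
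Equation~\eqref{eq:ryser}, which goes back to Nijenhuis and Wilf \cite{NW78}.
Modulo $2$ it is the formula of \cite{HGJ24}.

\begin{proposition}\label{p:upper}
Over every commutative ring, $\per_n$ is a sum of $2^n-n$ products of $n$ linear
forms.
\end{proposition}
\begin{proof}
For a polynomial $F(t_1,\dots,t_n)$ of degree at most $n$, the alternating sum
$\sum_{t\in\{0,1\}^n}(-1)^{n-\sum t_j}F(t)$ is the coefficient of
$t_1\cdots t_n$, because every other monomial misses a variable. Applying this
to $F=\prod_i(\sum_jx_{ij}t_j-x_{ii})$ we get
\[
  \per_n=\sum_{S\subseteq[n]}(-1)^{n-|S|}
  \prod_{i=1}^n\Big(\sum_{j\in S}x_{ij}-x_{ii}\Big).
\]
The $n$ terms with $|S|=1$ vanish, and each sign can be absorbed in a factor.
\end{proof}

\section{Algebraic results}\label{s:algebraic}

We first show that at an invertible matrix the local catalecticants of the
determinant have the largest rank that its derivatives allow, in every
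characteristic. We need a standard fact about disjointness matrices.

\begin{lemma}\label{l:disjointness}
Let $\mathcal F$ be the family of all subsets with at most $t$ elements of a
finite set. Consider the matrix indexed by $\mathcal F\times\mathcal F$ whose
$(C,C')$ entry is $1$ if $C\cap C'=\emptyset$ and $0$ otherwise. This matrix is
invertible over every field.
\end{lemma}
\begin{proof}
The $(C,C')$ entry equals $\sum_{E\subseteq C\cap C'}(-1)^{|E|}$. So the matrix
is $Z\Sigma Z^{\mathsf T}$, where $\Sigma$ is diagonal with entries $(-1)^{|E|}$
for $E\in\mathcal F$, and $Z$ is the matrix of the inclusion relation on
$\mathcal F$. If $\mathcal F$ is ordered by size, then $Z$ is triangular with
ones on the diagonal.
\end{proof}

\begin{proposition}\label{p:determinant}
For every $X\in\GL_n(\kk)$ and every $k\geq0$,
\[
  \rho_k(\detn,X)=\sum_{a=0}^k\binom na^2 .
\]
\end{proposition}
\begin{proof}
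Since $\det(XY)=\det X\det Y$, Lemma~\ref{l:basic} allows us to assume that $X$
is the identity matrix. The derivatives of $\detn$ of order $a$ are spanned by
the $\binom na^2$ minors of size $n-a$. This gives the upper bound.

For the lower bound, consider the triples $(U,V,C)$ of pairwise disjoint subsets
of $[n]$ with $|U|=|V|$ and $|U|+|C|\leq k$. They correspond bijectively to the
pairs $(I,J)=(U\cup C,V\cup C)$ with $|I|=|J|\leq k$, so their number is
$\sum_{a\leq k}\binom na^2$. If $U=\{u_1<\dots<u_e\}$ and
$V=\{v_1<\dots<v_e\}$, we put
\[
  D_{U,V,C}=\prod_{s=1}^e\frac{\partial}{\partial x_{u_sv_s}}\
  \prod_{i\in C}\frac{\partial}{\partial x_{ii}} .
\]
We claim that the local catalecticant is non-degenerate on the span of these
operators.

Take two triples, with corresponding pairs $(I,J)$ and $(I',J')$. The polynomial
$D_{U,V,C}D_{U',V',C'}\detn$ is zero unless $I\cap I'=J\cap J'=\emptyset$. In
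that case it is, up to sign, the minor obtained by deleting the rows $I\cup I'$
and the columns $J\cup J'$. This minor is non-zero at the identity matrix if and
only if $I\cup I'=J\cup J'$. Together, these conditions are equivalent to
\[
  U'=V,\qquad V'=U,\qquad C\cap C'=\emptyset .
\]
When they hold, the value at the identity matrix is the sign of the permutation
$(u_1\,v_1)\cdots(u_e\,v_e)$, that is, $(-1)^e$.

Hence, after reordering the columns, the matrix of the form is block diagonal,
with one block for each pair $(U,V)$. That block is $(-1)^e$ times the
disjointness matrix of the subsets of $[n]\setminus(U\cup V)$ with at most $k-e$
elements. It is invertible by Lemma~\ref{l:disjointness}.
\end{proof}

Next we turn to products. For $N\subseteq[c]$ define
\[
  \nu_{c,k}(N)=\#\{(P,Q)\mid P,Q\subseteq[c],\ |P|\leq k,\ |Q|\leq k,\
  P\triangle Q=N\},
\]
where $\triangle$ denotes the symmetric difference. Directly from the definition,
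\begin{equation}\label{eq:nu}
  \sum_{N\subseteq[c]}\nu_{c,k}(N)=B(c,k)^2,\qquad \nu_{c,k}(\emptyset)=B(c,k).
\end{equation}
The following lemma is the main step towards Theorem~\ref{t:main}.

\begin{lemma}\label{l:product_two}
Assume that $\kk$ has characteristic two. If $g$ is a product of rank $c$, then
for every $p\in\kk^m$
\[
  \rho_k(g,p)\leq\nu_{c,k}(N(p)).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:basic}(ii) we may compute in the coordinates of
Equation~\eqref{eq:normal_form}. Write $\partial_i=\partial/\partial y_i$ and
$N=N(p)$. The operators $\partial_i^2$ for all $i$, and $\partial_i$ for $i>c$,
annihilate $g$. Therefore $\rho_k(g,p)$ is the rank of the matrix $M$ with
entries
\[
  M_{P,Q}=\Big(\prod_{i\in P}\partial_i\prod_{i\in Q}\partial_i\ g\Big)(p),
  \qquad P,Q\subseteq[c],\quad |P|,|Q|\leq k .
\]
Let $i\in N$. If $i$ belongs to both $P$ and $Q$, then $M_{P,Q}=0$, since
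$\partial_i^2$ acts as zero. If $i$ belongs to neither, then the derivative is
still divisible by $y_i$, so again $M_{P,Q}=0$. Thus $M_{P,Q}\neq0$ implies that
$P\cap N$ and $Q\cap N$ are complementary subsets of $N$.

It follows that all non-zero entries of $M$ lie in submatrices $M_U$ indexed by
the subsets $U\subseteq N$. The rows of $M_U$ are the sets $U\cup C$, and its
columns are the sets $(N\setminus U)\cup C'$, where
\[
  C,C'\subseteq[c]\setminus N,\qquad |C|\leq k-|U|,\qquad
  |C'|\leq k-|N\setminus U| .
\]
The rank of $M_U$ is at most the smaller of its two dimensions. This is the
number of sets $C\subseteq[c]\setminus N$ which satisfy both size bounds. So the
rank of $M$ is at most the number of such pairs $(U,C)$. Finally,
\[
  (U,C)\mapsto\big(U\cup C,\ (N\setminus U)\cup C\big)
\]
is a bijection from these pairs onto the pairs counted by $\nu_{c,k}(N)$.
\end{proof}

\begin{example}
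Let $\kk=\FF_2$, $n=2$ and $k=1$. At an invertible matrix exactly one summand of
$\det_2=x_{11}x_{22}+x_{12}x_{21}$ is non-zero. Lemma~\ref{l:product_two} bounds
$\rho_1$ by $3$ for this summand and by $2$ for the other one. By
Proposition~\ref{p:determinant}, for their sum we have $\rho_1=5$. So both
bounds are attained.
\end{example}

In arbitrary characteristic the block structure is lost. We replace it by a
covering of the non-zero entries with rows and columns.

\begin{lemma}\label{l:product_general}
Let $g$ be a product of rank $c$ over any field, and let $0<s\leq1$ be a real
number. Then for every $p\in\kk^m$
\[
  \rho_k(g,p)\leq2\,(1+s^{-2})^k\,(1+s^2)^{c-|N(p)|}\,(2s)^{|N(p)|}.
\]
\end{lemma}
\begin{proof}
We use the same coordinates and notation as in the previous proof. The number
$\rho_k(g,p)$ is the rank of the matrix with entries
$(\partial^\alpha\partial^\beta g)(p)$, where $\alpha,\beta\in\ZZ_{\geq0}^c$ and
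$|\alpha|,|\beta|\leq k$. By Equation~\eqref{eq:normal_form}, an entry can be
non-zero only if $N\subseteq\supp\alpha\cup\supp\beta$. Call $\alpha$
\emph{heavy} if $|\alpha|\leq k$ and $2|N\cap\supp\alpha|\geq|N|$. Every
non-zero entry lies in a heavy row or in a heavy column. So the rank is at most
twice the number of heavy multi-indices.

Put $t=s^2/(1+s^2)$. Then $1/(1-t)=1+s^2$ and $t/(1-t)=s^2$. The positive number
\[
  t^{|\alpha|-k}\,s^{|N|-2|N\cap\supp\alpha|}
\]
is at least $1$ whenever $\alpha$ is heavy. Its sum over all
$\alpha\in\ZZ_{\geq0}^c$ equals
\[
  t^{-k}\Big(\frac1{1-t}\Big)^{c-|N|}
  \Big(s+\frac1s\cdot\frac t{1-t}\Big)^{|N|}
  =(1+s^{-2})^k(1+s^2)^{c-|N|}(2s)^{|N|}.\qedhere
\]
\end{proof}

\section{General results}\label{s:general}

We now average the bounds of Section~\ref{s:algebraic} over the points of
$\FF_q^m$. For the rest of the paper we put
\[
  z=\sqrt2-1 .
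\]
Since $0<z<1$ and $1+z=\sqrt2$, we have
\begin{equation}\label{eq:B_bound}
  z^kB(c,k)\leq\sum_{a=0}^c\binom caz^a=2^{c/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:general}]
By Lemma~\ref{l:basic}(i) it is enough to consider a single non-zero product
$g$, say of rank $c$.
\begin{enumerate}[label=(\roman*)]
\item The set $N(p)$ is uniformly distributed among the subsets of $[c]$.
Lemma~\ref{l:product_two} and Equation~\eqref{eq:nu} give
\begin{equation}\label{eq:uniform_average}
  \EE\,\rho_k(g,p)\leq2^{-c}B(c,k)^2 .
\end{equation}
By Equation~\eqref{eq:B_bound} this is at most $z^{-2k}=(1+\sqrt2)^{2k}$.

\item We apply Lemma~\ref{l:product_general} with $s=1/(1+\sqrt q)$. The events
$i\in N(p)$ are independent, so
\[
  \EE\,\rho_k(g,p)\leq2(1+s^{-2})^k
  \left(\frac{(q-1)(1+s^2)+2s}{q}\right)^c .
\]
We have $(q-1)s^2+2s=(\sqrt q-1)s+2s=1$. Hence the last factor is equal to $1$.
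Moreover $1+s^{-2}=q+2\sqrt q+2$.\qedhere
\end{enumerate}
\end{proof}

\section{The permanent over $\FF_2$ and over the integers}\label{s:two}

Proposition~\ref{p:determinant} applies only to invertible matrices. Their
proportion among all $n\times n$ matrices over $\FF_q$ is
\begin{equation}\label{eq:density}
  \prod_{i=1}^n(1-q^{-i})\ \geq\ \prod_{i=1}^\infty(1-2^{-i})\ >\ \frac14 .
\end{equation}
So Theorem~\ref{t:general} can be applied to the determinant at the cost of a
constant factor. To avoid this loss we average over invertible matrices only.

In this section $n\geq3$, the matrix $X$ is uniformly distributed in
$\GL_n(\FF_2)$, and $\EE_X$ denotes the corresponding expectation.

\subsection{The set of invertible matrices}

\begin{lemma}\label{l:bias}
For every non-zero linear form $\lambda$ on the space of $n\times n$ matrices
over $\FF_2$,
\[
  \big|\EE_X(-1)^{\lambda(X)}\big|\leq\frac{2}{2^n-1}.
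\]
\end{lemma}
\begin{proof}
Every linear form can be written as $X\mapsto\tr(YX)$ for a unique matrix $Y$.
Put $b(Y)=\EE_X(-1)^{\tr(YX)}$. By Parseval's identity and
Equation~\eqref{eq:density},
\[
  \sum_Yb(Y)^2=\frac{2^{n^2}}{|\GL_n(\FF_2)|}<4 .
\]
The distribution of $X$ is invariant under left and right multiplication by
invertible matrices. Hence $b(Y)$ depends only on the rank of $Y$. It remains to
check that for $1\leq e\leq n$ there are at least $(2^n-1)^2$ matrices of rank
$e$. For $e<n$, the row space and the column space can be prescribed
independently, each in at least $2^n-1$ ways. For $e=n$, there are more than
$2^{n^2-2}\geq2^{2n}$ such matrices.
\end{proof}

\begin{proposition}\label{p:average_invertible}
Let $g\in\FF_2[x_{11},\dots,x_{nn}]$ be a product of rank $c$. Then
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\EE_X\,\rho_k(g,X)\leq2^{-c}B(c,k)^2+\frac{2B(c,k)}{2^n-1}$,
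\item $\EE_X\,\rho_k(g,X)\leq4\cdot2^{-c}B(c,k)^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part~(ii) follows from Equations~\eqref{eq:uniform_average}
and~\eqref{eq:density}, since $\rho_k$ is non-negative.

For Part~(i), regard the subsets of $[c]$ as a group under $\triangle$. The
function $\nu_{c,k}$ is the convolution square of the indicator function of the
sets with at most $k$ elements. So its Fourier expansion is
\[
  \nu_{c,k}(N)=\sum_{S\subseteq[c]}a_S(-1)^{|S\cap N|},\qquad
  a_S=2^{-c}\Big(\sum_{|P|\leq k}(-1)^{|S\cap P|}\Big)^2\geq0 .
\]
In particular $a_\emptyset=2^{-c}B(c,k)^2$, and
$\sum_Sa_S=\nu_{c,k}(\emptyset)=B(c,k)$. In the notation of
Subsection~\ref{ss:products},
\[
  (-1)^{|S\cap N(X)|}=(-1)^{|S|}(-1)^{\sum_{i\in S}y_i(X)} .
\]
If $S\neq\emptyset$, then $\sum_{i\in S}y_i$ has a non-zero linear part. By
Lemma~\ref{l:bias}, the expectation of this sign is then at most $2/(2^n-1)$ in
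absolute value. Now Lemma~\ref{l:product_two} gives
\[
  \EE_X\,\rho_k(g,X)\leq\EE_X\,\nu_{c,k}(N(X))
  \leq a_\emptyset+\frac{2}{2^n-1}\sum_Sa_S .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

We choose $k$ so that $2^{-c}B(c,k)^2$ is largest when $c$ is close to $n$, the
rank of the products in Ryser's formula. Put
\begin{equation}\label{eq:parameters}
  \theta=1-\frac1{\sqrt2},\qquad k=\lfloor\theta n\rfloor,\qquad
  u_n=\frac1{\sqrt{2\pi\theta(1-\theta)n}},\qquad
  \varphi_n(c)=z^k2^{-c/2}B(c,k).
\end{equation}
By Equation~\eqref{eq:B_bound} we have $\varphi_n(c)\leq1$. The following
estimates are proved in Appendix~\ref{s:binomial}.

\begin{lemma}\label{l:binomial}
In the notation of Equation~\eqref{eq:parameters}:
\begin{enumerate}[label=(\roman*)]
\item For every $0<\varepsilon<1$ there is $\delta>0$ such that, for all large
$n$, we have $\varphi_n(c)\leq e^{-\delta n}$ whenever $|c-n|\geq\varepsilon n$.
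\item $\displaystyle\sup_{c\geq0}\varphi_n(c)\leq(1+o(1))\frac{u_n}{1-z}$.
\item $\displaystyle z^{2k}\sum_{a=0}^k\binom na^2\geq
(1-o(1))\frac{2^nu_n^2}{1-z^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bounds follow from Proposition~\ref{p:upper}.

For the lower bounds, fix $0<\varepsilon<1$. Consider a circuit
\eqref{eq:circuit} for $\per_n$ or $\detn$ over $A$. We may assume that
$r\leq n2^n$, since otherwise both $r$ and $\sum_jd_j$ exceed the claimed
bounds. We apply the homomorphism $A\to\FF_2$ and omit the products which become
zero. This gives
\[
  \detn=g_1+\dots+g_{r'}\quad\text{over }\FF_2,\qquad r'\leq r,
\]
where, after renumbering, $g_j$ is a product of rank $c_j\leq d_j$. Put
\[
  e_j=z^{2k}\,\EE_X\,\rho_k(g_j,X).
\]
From Lemma~\ref{l:basic}(i), Proposition~\ref{p:determinant} and
Lemma~\ref{l:binomial}(iii) we obtain
\begin{equation}\label{eq:total}
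  \sum_{j=1}^{r'}e_j\ \geq\ (1-o(1))\frac{2^nu_n^2}{1-z^2}.
\end{equation}

We now bound the summands. If $c_j\leq2n$, then
Proposition~\ref{p:average_invertible}(i) gives
\[
  e_j\leq\varphi_n(c_j)^2+\frac{2\cdot2^{c_j/2}}{2^n-1}\,z^k\varphi_n(c_j)
  \leq\varphi_n(c_j)^2+4z^k .
\]
If $c_j>2n$, then Proposition~\ref{p:average_invertible}(ii) gives
$e_j\leq4\varphi_n(c_j)^2$. The number $z^k$ is exponentially small in $n$,
while $u_n^2$ has order $1/n$. So Parts~(i) and~(ii) of Lemma~\ref{l:binomial}
imply the following, uniformly in $j$ and in the circuit.
\begin{enumerate}[label=(\alph*)]
\item If $|c_j-n|\geq\varepsilon n$, then $e_j\leq e^{-\delta'n}$ for large $n$,
where $\delta'>0$ depends only on $\varepsilon$.
\item If $|c_j-n|<\varepsilon n$, then $e_j\leq(1+o(1))\,u_n^2/(1-z)^2$.
\end{enumerate}
The products of type~(a) contribute at most $n2^ne^{-\delta'n}=o(2^nu_n^2)$ to
the sum in Equation~\eqref{eq:total}. Therefore the number of products of
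type~(b) is at least
\[
  (1-o(1))\,\frac{(1-z)^2}{1-z^2}\,2^n
  =(1-o(1))\,\frac{1-z}{1+z}\,2^n=(\sqrt2-1-o(1))\,2^n .
\]
This proves Part~(i). Each product of type~(b) has more than $(1-\varepsilon)n$
factors, so
\[
  \sum_jd_j\geq(1-\varepsilon)(\sqrt2-1-o(1))\,n2^n .
\]
Since $\varepsilon$ was arbitrary, Part~(ii) follows.
\end{proof}

\section{The determinant over other finite fields}\label{s:finite}

\begin{proof}[Proof of Theorem~\ref{t:finite_fields}]
Put $\zeta=(q+2\sqrt q+2)^{-1/2}$. By the binomial theorem there is
$k\in\{0,\dots,n\}$ such that
\[
  \binom nk\zeta^k\geq\frac{(1+\zeta)^n}{n+1}.
\]
Let $p$ be a uniformly distributed $n\times n$ matrix over $\FF_q$.
Proposition~\ref{p:determinant}, Equation~\eqref{eq:density} and
Theorem~\ref{t:general}(ii) give
\[
  \frac14\binom nk^2\ \leq\ \EE\,\rho_k(\detn,p)\ \leq\
  2\,s_{\FF_q}(\detn)\,\zeta^{-2k}.
\]
Hence
\[
  s_{\FF_q}(\detn)\geq\frac18\left(\binom nk\zeta^k\right)^2
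  \geq\frac{(1+\zeta)^{2n}}{8(n+1)^2}.\qedhere
\]
\end{proof}

\appendix
\section{Estimates of binomial sums}\label{s:binomial}

Let $Y_c$ be the number of successes in $c$ independent trials with success
probability $\theta$. Since $1-\theta=2^{-1/2}$ and $\theta/(1-\theta)=z$, we
have
\[
  \Pr(Y_c=a)=\binom caz^a2^{-c/2}.
\]
Consequently
\begin{equation}\label{eq:probabilistic}
  \varphi_n(c)=\sum_{i=0}^kz^i\Pr(Y_c=k-i),\qquad
  z^{2k}\sum_{a=0}^k\binom na^2=2^n\sum_{i=0}^kz^{2i}\Pr(Y_n=k-i)^2 .
\end{equation}
We use two classical facts. By Hoeffding's inequality, for $t\geq0$ each of the
events $Y_c\geq\theta c+t$ and $Y_c\leq\theta c-t$ has probability at most
$e^{-2t^2/c}$. By Stirling's formula, $\Pr(Y_c=a)=(1+o(1))u_c$ if $c\to\infty$
and $a-\theta c$ stays bounded. The most likely value of $Y_c$ is within $1$ of
$\theta c$, so also $\max_a\Pr(Y_c=a)=(1+o(1))u_c$.

\begin{proof}[Proof of Lemma~\ref{l:binomial}]
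\hfill
\begin{enumerate}[label=(\roman*)]
\item If $c\geq(1+\varepsilon)n$, then by Equation~\eqref{eq:probabilistic}
\[
  \varphi_n(c)\leq\Pr(Y_c\leq k)\leq
  \Pr\big(Y_{\lceil(1+\varepsilon)n\rceil}\leq\theta n\big).
\]
If $c\leq(1-\varepsilon)n$, we split the sum according to whether $k-i$ exceeds
$(1-\varepsilon/2)\theta n$. This gives
\[
  \varphi_n(c)\leq z^{\varepsilon\theta n/2-1}+
  \Pr\big(Y_{\lfloor(1-\varepsilon)n\rfloor}>(1-\varepsilon/2)\theta n\big).
\]
Neither bound depends on $c$, and both are exponentially small in $n$ by
Hoeffding's inequality.

\item Fix $0<\varepsilon<1$. Uniformly for $c\geq(1-\varepsilon)n$ we have
\[
  \varphi_n(c)\leq\frac{\max_a\Pr(Y_c=a)}{1-z}
  \leq(1+o(1))\frac{u_n}{(1-z)\sqrt{1-\varepsilon}} .
\]
For smaller $c$, Part~(i) gives $\varphi_n(c)=o(u_n)$. We conclude by letting
$\varepsilon$ tend to $0$.

\item For each fixed $i$ we have $\Pr(Y_n=k-i)=(1+o(1))u_n$. Keeping only the
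terms with $i\leq i_0$ in the last sum of Equation~\eqref{eq:probabilistic}, we
see that this sum is at least $(1-o(1))\,u_n^2\sum_{i\leq i_0}z^{2i}$. We
conclude by letting $i_0$ tend to infinity.\qedhere
\end{enumerate}
\end{proof}

\end{document}
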